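\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cat}{\operatorname{CAT}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\eps}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\ol}{\overline}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title{Flat discs and quasiflats in $\cat(0)$ complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bestvina, Kleiner and Sageev
that a $2$-quasiflat in a cocompact piecewise Euclidean $\cat(0)$
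$2$-complex is Hausdorff close to a set which is locally flat away
from a compact part. The proof consists of a count of cone points in
disc diagrams, and a linking argument.
\end{abstract}

\section{Introduction}

Quasi-isometries carry flats to quasiflats, so a description of the
quasiflats in a space is often the starting point for proving that the
space is rigid; see for instance \cite{klle,raag,huang}. For $\cat(0)$
$2$-complexes such a description was found by Bestvina, Kleiner and
Sageev \cite[Theorem 1.1]{bks}. The purpose of this paper is to give
a simpler proof of their result:

\begin{theorem}
\label{main}
Suppose $X$ is a proper piecewise Euclidean $\cat(0)$ $2$-complex
whose isometry group acts cocompactly, and $Q\subset X$ is a
$2$-quasiflat. Then there are a set $S\subset X$ at finite Hausdorff
distance from $Q$, and a compact set $K$, such that $S\setminus K$ is
locally isometric to $\R^2$.
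\end{theorem}

We take $S$ to be the set of points linked by the large loops in $Q$.
With mod $2$ coefficients, this is the support set introduced in
\cite{bks}. There it is analyzed by means of geodesic extension,
monotonicity of area, and a packing estimate; these show that its end
fibers with a graph as fiber, and a further argument rules out
branching. We need none of these steps, and argue instead as follows.
A loop in $Q$ of size $n$ bounds a $\cat(0)$ disc diagram near $Q$
with perimeter $O(n)$. Each cone point deep inside the diagram accounts
for a definite fraction of the perimeter, so the number of such points
is bounded independently of $n$. Hence, outside a bounded set, every
point of $Q$ is close to the center of a large flat disc. The boundary
of this disc links the same points near the center as the large loops
do, so there $S$ is equal to the disc.

\bigskip
{\bf Remarks.}
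\begin{enumerate}
\item The closest earlier argument is that of Huang and Osajda
\cite[Section 2]{huangosajda}, who fill large loops in a quasiflat by
$\cat(0)$ diagrams; we owe this idea to them. Working in metrically
systolic complexes with finitely many shapes of cells, they pass to a
limit of diagrams, and use a Morse lemma for discs and area growth.
They obtain a map from a plane which is flat outside a compact set.
Elsner \cite{elsner} has an analogous result for systolic complexes.
Here there is no limit of diagrams, Morse lemma, or area estimate, and
the linking argument directly yields a locally flat \emph{subset}.

\item Lemma \ref{lemcount} is an inequality of the classical
Bol--Fiala type, and we claim no novelty for it. Shadows of cone points
were used by Hruska \cite{hruska} to bound boundary lengths of diagrams
from below. Olshanskii and Sapir \cite{olshanskiisapir} compare
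curvature with perimeter to decide which $(p,q)$-tessellations of the
plane are quasi-isometric to $\R^2$.

\item Quasiflats of higher dimension are studied in
\cite{huang,kleinerlang,morse}. Our method is confined to dimension $2$.

\item The proof of Theorem \ref{main} is complete at the end of Section
\ref{secquasiflats}. In Section \ref{secconical} we deduce that $S$ is
asymptotically conical, as was also shown in \cite{bks}. We do not
revisit the results of that paper on general cycles of quadratic growth,
or on square complexes.
\end{enumerate}

\tableofcontents

\section{Preliminaries}

\subsection{$\cat(0)$ $2$-complexes}
Throughout, $X$ is a proper piecewise Euclidean $\cat(0)$ $2$-complex.
As in \cite{bks}, complexes are locally finite. We do not assume that
there are finitely many shapes of cells, or that isometries are cellular.
A \emph{$2$-quasiflat} is the image of a quasi-isometric embedding of
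$\R^2$. A \emph{flat disc} is a subset isometric to a closed round disc
in $\R^2$.

We write $B(x,r)$ and $\ol B(x,r)$ for open and closed balls, and
$\ol{xy}$ for the geodesic from $x$ to $y$. The link $\Si_xX$ of a point
$x$ is a finite metric graph, and
$\log_x:X\setminus\{x\}\ra\Si_xX$ sends $y$ to the direction of
$\ol{xy}$. We use the following facts from
\cite[Chapters II.1--II.5]{bh}.
\begin{itemize}
\item No link of $X$ contains an embedded loop of length $<2\pi$.
Conversely, a finite simply connected piecewise Euclidean $2$-complex
with this property is $\cat(0)$.
\item Geodesics are unique, and local geodesics are geodesics. Two
geodesics leaving $x$ in directions at distance $\geq\pi$ in $\Si_xX$
together form a geodesic.
\item If $y,z\notin B(x,\rho)$, then
$d(y,z)\geq 2\rho\sin(\frac12\angle_x(y,z))$. Thus $\log_x$ is
continuous, and multiplies the length of a path outside $B(x,\rho)$ by
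at most $1/\rho$.
\end{itemize}

\begin{definition}
The complex $X$ has \emph{angle gap} $\eps>0$ if no immersed loop in a
link of $X$ has length strictly between $2\pi$ and $2\pi+\eps$.
\end{definition}

If the isometry group is cocompact, then $X$ has an angle gap. Indeed,
a compact set meets finitely many cells, so there are finitely many
links up to isometry, and in each of them the immersed loops have only
finitely many lengths below $4\pi$. This is our only use of cocompactness.

\subsection{Disc diagrams}
Let $\ga$ be an edge loop in a subcomplex $Y\subset X$. A \emph{diagram}
for $\ga$ in $Y$ is a map $\phi:D\ra Y$, where $D$ is a finite
contractible complex embedded in the plane, which takes open cells
homeomorphically to open cells, and takes the boundary cycle of $D$ to
$\ga$. It is \emph{reduced} if it is locally injective away from the
vertices. Van Kampen's lemma states that \emph{every edge loop which is
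null-homotopic in $Y$ has a reduced diagram in $Y$}; see
\cite[Section 2]{mccammondwise} or \cite[Section 4]{hruska}.

We give $D$ the piecewise Euclidean metric pulled back by $\phi$. Then
$\phi$ is $1$-Lipschitz, and the frontier $\partial D$ of $D$ in the plane
has length at most $\len(\ga)$. If $\phi$ is reduced, it immerses the
links of $D$ into links of $X$, so $D$ is $\cat(0)$. The link of a point
$v\in D\setminus\partial D$ is then a circle of some length
$\theta_v\geq2\pi$, and we call $v$ a \emph{cone point} if
$\theta_v>2\pi$. Cone points are vertices, so they are finite in number.
If $X$ has angle gap $\eps$, they satisfy $\theta_v\geq 2\pi+\eps$.

\subsection{Linking}
Homology is taken with coefficients in $\Z/2$. A loop in $X$
\emph{links} a point $y$ if it avoids $y$ and is nonzero in
$H_1(X\setminus\{y\})$.

\begin{lemma}
\label{lemlink}
If $\De\subset X$ is a flat disc, then its boundary circle $\partial\De$
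links precisely the points of $\De\setminus\partial\De$.
\end{lemma}
\begin{proof}
If $y\notin\De$, then $\partial\De$ bounds in $X\setminus\{y\}$. If
$y\in\De\setminus\partial\De$, then distinct points of $\partial\De$
subtend a positive angle at $y$. So $\log_y$ embeds the circle
$\partial\De$ in the graph $\Si_yX$, where it is nonzero in homology.
\end{proof}

\section{Cone points in disc diagrams}

In this section $\phi:D\ra Y\subset X$ will be a reduced diagram. We
show that it produces flat discs away from its cone points, and that few
cone points lie far from its boundary.

\begin{lemma}
\label{lemflat}
If $\ol B(y,r)\subset D$ misses $\partial D$ and contains no cone point,
then $Y$ contains a flat disc of radius $r$ centered at $\phi(y)$.
\end{lemma}
\begin{proof}
Removing $\partial D$ and the cone points from $D$ leaves a flat
Riemannian surface. Its exponential map $\exp_y$ is defined on the closed
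disc of radius $r$, and is a local isometry. At each point of a straight
line in this surface, the two directions of the line are joined by an arc
of length $\pi$ in the link. This arc is immersed by $\phi$ in a graph
with no embedded loop of length $<2\pi$, so its image is a shortest path.
Hence $\phi$ takes straight lines to local geodesics of $X$, which are
geodesics. Thus $\phi\circ\exp_y$ takes each segment to a geodesic of the
same length, and is an isometric embedding.
\end{proof}

\begin{lemma}
\label{lemcount}
Summing over the cone points $v$ of $D$, we have
$$
\sum_v\,(\theta_v-2\pi)\,d(v,\partial D)\;\leq\;\len(\partial D).
$$
\end{lemma}
\begin{proof}
Fix $o\in\partial D$. Let $E_v$ be the set of $z\in\partial D$ such that
$v$ is the last cone point on the geodesic from $o$ to $z$. These sets
are disjoint. They are Borel, since $\{z\mid w\in\ol{oz}\}$ is closed for
each $w$. It therefore suffices to show that
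$\len(E_v)\geq(\theta_v-2\pi)\,d(v,\partial D)$.

The directions at distance $\geq\pi$ from $\log_vo$ form an arc
$I\subset\Si_vD$ of length $\theta_v-2\pi$. Leave $v$ in a direction
belonging to $I$, and go straight until the path first meets another cone
point or $\partial D$. This must happen, because the path is a geodesic
extending $\ol{ov}$, and $D$ is compact. By uniqueness of geodesics,
different directions lead to different endpoints, so only finitely many
lead to cone points. The others lead to points of $E_v$. Thus
$\log_v(E_v)$ contains all but finitely many points of $I$. Since
$\log_v$ multiplies lengths along $\partial D$ by at most
$1/d(v,\partial D)$, the estimate follows.
\end{proof}

\section{Quasiflats in $2$-complexes}
\label{secquasiflats}

In this section $X$ will have angle gap $\eps$, and $Q\subset X$ will be a
$2$-quasiflat. The following statement includes Theorem \ref{main}.

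\begin{theorem}
\label{thmgap}
There is a set $S\subset X$, at finite Hausdorff distance from $Q$, which
is locally isometric to $\R^2$ outside a compact set.
\end{theorem}

{\em Proof.}
We first make the usual normalizations. Restrict the quasi-isometric
embedding defining $Q$ to $\Z^2$, extend it over the edges of the unit grid
by geodesics, and then over each square by geodesic coning to the image of
a corner. This changes it by a bounded amount. So we may assume that
$Q=f(\R^2)$, where $f$ is continuous, and for some $L\geq1$ it takes grid
edges to geodesics of length $\leq L$ and satisfies
\begin{equation}
\label{eqnqi}
L^{-1}|u-u'|-L\;\leq\; d(f(u),f(u'))\;\leq\; L|u-u'|+L.
\end{equation}
These geodesics form a locally finite family. Hence we may subdivide $X$
so that they are edge paths, and all cells have diameter $\leq1$. This
does not affect the metric or the angle gap. Let $Y$ be the union of the
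closed cells meeting $Q$.

On the lattice $2L^2\Z^2$, the map $f$ has a $2L$-Lipschitz inverse.
Extend each coordinate of this inverse to a $2L$-Lipschitz function on $X$,
to get a map $g:X\ra\R^2$. Every point of $\R^2$ is near the lattice, and
every point of $Y$ is near its image. So there is a constant $c=c(L)$ with
\begin{equation}
\label{eqninverse}
|gf(u)-u|\leq c\quad(u\in\R^2),\qquad d(fg(y),y)\leq c\quad(y\in Y).
\end{equation}

For $n=1,2,\ldots$, let $\ga_n$ be the restriction of $f$ to
$\partial[-n,n]^2$. This is an edge loop of length $\leq 8Ln$ which is
null-homotopic in $Q$. Define
$$
S:=\{y\in X\mid \ga_n\text{ links $y$ for all sufficiently large $n$}\}.
$$
As $\ga_n$ bounds in $Q$, we have $S\subset Q$.

\begin{lemma}
\label{lemrigid}
For every $s>0$ there is an $r=r(s,L)>s$ such that if $\De\subset Y$ is a
flat disc of radius $r$ centered at $x$, then
$$
S\cap B(x,s)=\De\cap B(x,s).
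$$
\end{lemma}
\begin{proof}
Put $\rho:=L(s+c+L)$ and $r:=L\rho+L+2c$. Write $B:=B(x,s)$, and let
$U\subset\R^2$ be the open disc of radius $\rho$ about $g(x)$. By
(\ref{eqnqi}) and (\ref{eqninverse}),
$$
f^{-1}(B)\subset U\qquad\text{and}\qquad f(U)\subset B(x,r-c).
$$
For $z\in\partial\De$, the geodesic from $z$ to $fg(z)$ has length $\leq c$,
so it misses $B(x,r-c)$, which contains $B$. It follows that $\partial\De$
is homotopic to $fg(\partial\De)$ in $X\setminus B$, and that
$g(\partial\De)$ misses $U$.

For all large $n$, the loop $\partial[-n,n]^2$ is the nonzero element of
$H_1(\R^2\setminus U)\cong\Z/2$. Now $f$ maps $\R^2\setminus U$ into
$X\setminus B$. So in $X\setminus B$, either $\partial\De$ is
null-homologous, or it is homologous to $\ga_n$ for all large $n$. The
first alternative is impossible, since $\partial\De$ links $x$. Hence
$\partial\De$ and $\ga_n$ link the same points of $B$, and Lemma
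\ref{lemlink} finishes the proof.
\end{proof}

Call a point $q\in Q$ \emph{$r$-bad} if no flat disc of radius $r$ in $Y$
has its center in $\ol B(q,c)$.

\begin{lemma}
\label{lembad}
For every $r>0$, the $r$-bad points form a bounded set.
\end{lemma}
\begin{proof}
Suppose $q_1,\ldots,q_k$ are $r$-bad, with pairwise distances $>2(r+c)$.
It is enough to show that $k\leq 8L^2/\eps$. Write $q_i=f(u_i)$ and
$m:=\max_i|u_i|$. Take $n$ so large that
$$
\rho_n:=L^{-1}(n-m)-L-r-c>0,
$$
and let $\phi:D\ra Y$ be a reduced diagram for $\ga_n$.

Since $n-m>c$, the loop $g\circ\ga_n$ winds once around $u_i$, by
(\ref{eqninverse}). It is null-homotopic in $g\phi(D)$, so there is a
point $y_i\in D$ with $g\phi(y_i)=u_i$. Then $d(\phi(y_i),q_i)\leq c$,
again by (\ref{eqninverse}), so $\phi$ maps $\ol B(y_i,r)$ into
$\ol B(q_i,r+c)$. Therefore the balls $\ol B(y_i,r)$ are disjoint, and by
(\ref{eqnqi}) they lie at distance $\geq\rho_n$ from $\partial D$. Each of
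them contains a cone point, by Lemma \ref{lemflat}, because $q_i$ is
$r$-bad. Lemma \ref{lemcount} now gives
$$
k\,\eps\,\rho_n\leq 8Ln.
$$
Letting $n\ra\infty$, we get $k\leq8L^2/\eps$.
\end{proof}

{\em Proof of Theorem \ref{thmgap} concluded.}
Let $r$ be given by Lemma \ref{lemrigid} for $s=c+1$. By Lemma
\ref{lembad}, the $r$-bad points lie in a compact set $K$. If
$q\in Q\setminus K$, there is a flat disc $\De\subset Y$ of radius $r$
whose center $x$ satisfies $d(x,q)\leq c$. By Lemma \ref{lemrigid},
$$
x\in S\qquad\text{and}\qquad S\cap B(q,1)=\De\cap B(q,1).
$$
The first assertion shows that $Q\setminus K$ lies within distance $c$ of
$S$. As $S\subset Q$, the Hausdorff distance between $S$ and $Q$ is finite.
The second shows that if $q\in S$, then a neighborhood of $q$ in $S$ is an
open subset of $\De\setminus\partial\De$. So $S\setminus K$ is locally
isometric to $\R^2$.
\qed

\begin{remark}
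The proof is effective: the points where $S$ is not locally flat are covered
by at most $8L^2/\eps$ balls, whose radius depends only on $L$.
\end{remark}

\section{Asymptotic conicality}
\label{secconical}

We keep the notation of the previous section, and recover the conicality
statement of \cite[Theorem 4.1]{bks}.

\begin{theorem}
Let $p\in X$, and let $d_p$ be the distance from $p$. There is an $R>0$
such that:

1. At each $x\in S\setminus\ol B(p,R)$, the segment $\ol{xp}$ makes an angle
of at most $\arcsin(R/d_p(x))$ with $S$.

2. The map $d_p:S\setminus B(p,3R)\ra[3R,\infty)$ is a trivial circle bundle.
\end{theorem}
\begin{proof}
First, $S$ is closed. Indeed, given a ball $B$, the loops $\ga_n$ with $n$
large are homotopic to each other in $X\setminus B$. If one of them bounds a
chain missing $y\in B$, then this chain also misses a neighborhood of $y$.

Choose $R$ so that $S_0:=S\cap\ol B(p,R)$ is nonempty and
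$M:=S\setminus S_0$ is locally isometric to $\R^2$. Straight lines in $M$ are
geodesics of $X$, and as $S$ is closed, they can be prolonged until they reach
$S_0$. Let $x\in M$. If no line from $x$ reached $S_0$, then $\exp_x$ would be
an isometric embedding of $\R^2$ onto a set $F\subset M$. Lemma \ref{lemrigid},
applied for every $s$, would give $S=F$, although $S_0\neq\emptyset$. So
$\ol{xz}\subset S$ for some $z\in S_0$, and triangle comparison yields
$\angle_x(p,z)\leq\arcsin(R/d_p(x))$. This proves 1.

The function $d_p$ is convex in flat charts of $M$. If $d_p(x)>2R$, its
derivative at $x$ in the direction of $z$ is therefore at most
$-(d_p(x)-R)/(d_p(x)+R)<-\frac13$. Directional derivatives of a convex
function are upper semicontinuous in the point and convex in the direction. So
a partition of unity gives a smooth vector field of norm $\leq1$ on
$S\setminus\ol B(p,2R)$, along which $d_p$ has derivative $<-\frac13$. Since
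$d_p$ is proper on $S$, each flow line crosses each level $t>2R$ exactly once.
The flow thus identifies $S\setminus B(p,3R)$ with $C\times[3R,\infty)$, with
$d_p$ as the second coordinate. The level set $C$ is compact, and is a
$1$-manifold, being locally homeomorphic to a transversal to the flow.

It remains to see that $C$ is connected. Fix $s>2L+2\delta$, where $\delta$ is
the Hausdorff distance between $S$ and $Q$. Two points of $\R^2$ far from the
origin are joined by a chain with steps $\leq1$ which stays far from the origin.
By (\ref{eqnqi}), two points of $S$ far from $p$ are then joined by a chain in
$S$ with steps $<s$ which stays far from $p$. Lemma \ref{lembad}, and Lemma
\ref{lemrigid} with $s+c$ in place of $s$, show that $S\cap B(y,s)$ is convex
for all $y\in S$ far from $p$. So the chain can be filled in to a path in
$S\setminus B(p,3R)$. Hence $C\times[3R,\infty)$ has only one unbounded
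component, and $C$ is a circle.
\end{proof}

\end{document}
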